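\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Res}{Res}
\newcommand{\const}{\mathrm{const}}
\newcommand{\cR}{\mathcal R}
\newcommand{\RR}{\mathbb R}

\title{Two constant curvature invariants imply geodesic rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $g$ be a metric of arbitrary signature, in dimension at least three, such that the scalar curvature and $R_{ij}R^{ij}$ are constant. Let $\bar g$ have the same unparametrized geodesics as $g$. We prove that if both metrics are complete, or if the manifold is closed, then they have the same Levi-Civita connection, or both are multiples of Riemannian metrics of curvature $1$. Neither of the two conditions suffices alone. For constant scalar curvature we show that rigidity can fail in only two ways, and that both occur.
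\end{abstract}

\section{Introduction}
\subsection{Definitions and results}

Throughout, $M^n$ is a connected manifold of dimension $n\ge3$, all objects are $C^\infty$, and metrics may have any signature. Two metrics $g,\bar g$ are \emph{geodesically equivalent} if they have the same unparametrized geodesics, and \emph{affine equivalent} if they have the same Levi-Civita connection. We write $R$ for the scalar curvature of $g$ and put $|\Ric|^2:=R_{ij}R^{ij}$.

\begin{Th}\label{main}
Let $g$ and $\bar g$ be geodesically equivalent metrics on $M^n$, $n\ge3$. Assume that both are complete, or that $M$ is closed. If the functions $R$ and $|\Ric|^2$ of $g$ are constant, then the metrics are affine equivalent, or there are constants $c,\bar c$ such that $c\,g$ and $\bar c\,\bar g$ are Riemannian metrics of sectional curvature $1$.
\end{Th}

For Einstein metrics this is the theorem of Kiosak and Matveev \cite{KM1} in the complete case, and of Matveev and Mounoud \cite{MM} in the closed case. Theorem \ref{main} replaces the Einstein equations by two scalar conditions. They hold, for example, if the Ricci operator has constant eigenvalues, and hence for all locally homogeneous and all Ricci-parallel metrics. No curvature condition is imposed on $\bar g$.

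One would like to keep only the condition $R=\const$. The next theorem shows that this is impossible, and says what goes wrong. It uses the tensor
$$L^i_j:=\left|\frac{\det\bar g}{\det g}\right|^{\frac1{n+1}}\bar g^{ik}g_{kj}.$$

\begin{Th}\label{sharp}
{\rm(a)} In every dimension $n\ge3$ and every signature, Theorem \ref{main} becomes false if either one of the conditions $R=\const$, $|\Ric|^2=\const$ is omitted.

{\rm(b)} Suppose that all assumptions of Theorem \ref{main} except $|\Ric|^2=\const$ hold, and that its conclusion fails. Then on some nonempty open set all nonconstant eigenvalues of $L$ are simple, and either there is exactly one of them, or there are at least two and $L$ has a constant eigenvalue of multiplicity three. Both possibilities occur on closed Riemannian manifolds.
\end{Th}

Part (b) is a necessary condition; we do not classify the exceptional pairs globally. For Riemannian metrics there is also a statement without global assumptions.

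\begin{Th}\label{loc}
Let $g$ be a Riemannian metric on $M^n$, $n\ge3$, with constant $R$ and $|\Ric|^2$. If some metric is geodesically but not affine equivalent to $g$, then $g$ is Einstein. If moreover $n\le4$, or $R_{ijkl}R^{ijkl}$ is constant, then $g$ has constant sectional curvature.
\end{Th}

\begin{Rem}
Theorem \ref{loc} is false in indefinite signature, see Remark \ref{jrem}. Thus Theorem \ref{main} does not reduce to the Einstein case by a local argument.
\end{Rem}

\subsection{History and motivation}

Sinjukov \cite{Si} proved that a symmetric space of nonconstant curvature admits only affine equivalent metrics with the same geodesics. Many extensions to other tensor conditions on the curvature are surveyed in \cite{Mi}. On a homogeneous space, two geodesically equivalent metrics are affine equivalent if \emph{both} are invariant \cite{BSV}.

The results closest to ours are \cite{KM1,MM}. Rigidity is also known for metrics whose degree of mobility is at least three \cite{KM2,MM}. On closed manifolds it is known for pairs with the same trace-free Ricci tensor, and for metrics with projective Weyl nullity whose associated function $B$ is constant \cite{GM}. These results rest on the Gallot--Tanno equation \eqref{tanno} for the trace of $L$. Under our assumptions this equation may fail locally, because of Jordan blocks of $L$.

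Constant scalar curvature is a classical hypothesis in the study of projective vector fields: on a closed Riemannian manifold with $R=\const$, a nonaffine projective field yields a nonconstant solution of \eqref{tanno}, see \cite{Hi} and \cite[\S1.2]{MM}. Theorem \ref{sharp} shows that geodesic equivalence behaves differently.

We use several earlier ideas. The local tool is the normal form of Bolsinov and Matveev \cite{BM1,BM2}, which extends that of Levi-Civita \cite{LC}. The algebraic treatment of the curvature comes from \cite{BKM}, and the description of the standard case by one polynomial goes back to Solodovnikov \cite{So}. The reparametrization argument in Lemma \ref{repar} is that of \cite{KM1}. Deducing definiteness from a Hessian at an extremum is an idea of \cite{MM}. Jordan blocks with nonconstant eigenvalue were excluded on closed Lorentzian manifolds in \cite{BMR}.

\section{Proof of Theorem \ref{main}}
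\subsection{Schema of the proof}

Section \ref{standard} collects known facts. In Section \ref{local} we express $R$ and $|\Ric|^2$ through the eigenvalues of $L$ and study the poles of these expressions. We find that only two local types, called (J) and (S), are possible. We also construct a polynomial $Q$ with constant coefficients, which vanishes for type (J) and not for type (S). Section \ref{secJ} excludes the case $Q=0$. Section \ref{secS} shows that $Q\ne0$ forces $g$ to be definite, after which the Gallot--Tanno theorem applies.

\subsection{Standard formulas}\label{standard}

Let $X\odot Y$ and $X\wedge Y$ be the operators $Z\mapsto g(Y,Z)X\pm g(X,Z)Y$, with signs $+$ and $-$ respectively. Put
$$\lambda=\tfrac12\tr L,\qquad \Lambda=\grad\lambda,\qquad H=\nabla\Lambda .$$
The following can be found in \cite[\S2.2, Lemma 1]{KM1} and \cite{BKM}. The operator $L$ is self-adjoint and invertible, $\bar g=|\det L|^{-1}g(L^{-1}\cdot,\cdot)$, and geodesic equivalence means
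\begin{equation}\label{basic}
\nabla_XL=X\odot\Lambda .
\end{equation}
The metrics are affine equivalent if and only if $\Lambda\equiv0$. The affine parameters $t$ of $g$ and $\tau$ of $\bar g$ on a geodesic satisfy
\begin{equation}\label{tau}
d\tau/dt=\const/|\det L| .
\end{equation}
The operators $H$ and $\Ric$ commute with $L$, and the curvature tensor $\cR$ satisfies
\begin{equation}\label{int}
[\cR(X,Y),L]=[H,X\wedge Y].
\end{equation}

Put $\chi(s)=\det(s-L)$, $N_s=(s-L)^{-1}$ and $G(s)=g(N_s\Lambda,\Lambda)$. By \eqref{basic},
\begin{equation}\label{dchi}
\grad\chi(s)=-2\chi(s)N_s\Lambda .
\end{equation}
Let $\sigma:M\to\RR^n$ be given by the coefficients of $\chi$. Their gradients span the space $V:=\mathrm{span}\{\Lambda,L\Lambda,L^2\Lambda,\dots\}$, so $\mathrm{rank}\,d\sigma=\dim V$.

A point is \emph{regular} if near it
$$\chi=\chi_0W,\qquad \chi_0(s)=\prod_{i=1}^m(s-x_i)^{k_i},\qquad W(s)=\prod_\alpha(s-c_\alpha)^{k_\alpha},$$
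where the $c_\alpha$ are constants, the $x_i$ are smooth with $dx_i\ne0$, and all these (possibly complex) eigenvalues are distinct. It is \emph{generic} if, in addition, each $x_i$ has geometric multiplicity one. Generic points form an open dense set, because an eigenvalue of geometric multiplicity at least two on an open set is locally constant there \cite{BM2}.

Indices $i,j$ label nonconstant eigenvalues, $\alpha$ labels constant ones, and $a,b$ label all, with $x_\alpha:=c_\alpha$. Let $E_a$ be the generalized eigenspaces in $TM\otimes\mathbb C$, and put
$$U_a=\prod_{j\ne a}(x_a-x_j)^{k_j},\qquad \xi_i=\grad x_i,\qquad p_i=g(\xi_i,\xi_i).$$
At a regular point \eqref{dchi} gives $L\xi_i=x_i\xi_i$ and $\Lambda=\frac12\sum k_i\xi_i$. So the $\xi_i$ form a basis of $V\otimes\mathbb C$. We have $p_i\neq0$ if $k_i=1$. If $k_i\ge2$, then $p_i=0$, since at generic points $\xi_i$ lies in the image of $L-x_i$. Hence $G(s)=\sum p_i/(4(s-x_i))$. Differentiating $L\xi_i=x_i\xi_i$ gives
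\begin{equation}\label{hess}
(L-x_i)\nabla_X\xi_i=-\tfrac12p_iX-dx_i(X)(\Lambda-\xi_i).
\end{equation}

\medskip\noindent{\bf Normal form} \cite[\S\S1.2, 1.3]{BM2}. Near a regular point there are coordinates, divided into one block for each eigenvalue, in which
\begin{equation}\label{split}
L=\bigoplus_aL_a,\qquad g=\sum_ah_a\bigl(\Theta_a(L_a)\,\cdot\,,\cdot\bigr),\qquad \Theta_a(s)=\frac{\chi(s)}{(s-x_a)^{k_a}} .
\end{equation}
Here $h_a$ and $L_a$ depend only on the $a$-th block of coordinates, and:
\begin{itemize}
\item For a constant eigenvalue, $L_\alpha$ is parallel with respect to $h_\alpha$.
\item If $k_i=1$, then $x_i$ is the coordinate of the block, so $p_i=P_i(x_i)/U_i$ for a nowhere vanishing function $P_i$ of one variable.
\item If $L_i$ is a single Jordan block of size $k\ge2$, the coordinates of the block are $y_1,\dots,y_{k-1}$ and $x=x_i$. There is a function $\theta$ such that, with $A=\theta(x)+(k-1)y_{k-1}\ne0$ and up to a constant factor in $h_i$,
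$$h_i(\partial_{y_1},\cdot)=A\,dx,\qquad (L_i-x)^{k-1}=A\,\partial_{y_1}\otimes dx .$$
For $k=2$ we have $h_i=2A\,dy_1dx$.
\end{itemize}
A pair of conjugate eigenvalues corresponds to a block of complex coordinates, on which the data depend holomorphically, and to the conjugate block. We treat these as two blocks and compute in $TM\otimes\mathbb C$. An identity that is real-analytic in $x_i,\bar x_i$ persists when $\bar x_i$ is replaced by an independent variable. So in the identities below $x_1,\dots,x_m$ may be varied independently.

In the third case we obtain, on $E_i$,
\begin{equation}\label{psi}
(L-x)^{k-1}=\psi\,\xi_i\otimes dx,\qquad \psi=\const\cdot\Theta_i(x)A^2 .
\end{equation}
By continuity, the first equality defines a smooth function $\psi$ near every regular point with $k_i\ge2$. It is nonzero exactly where $L_i$ is a single Jordan block.

\subsection{Local results}\label{local}

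In Lemmas \ref{LH}--\ref{LRic} we work near a generic point. For a rational function $F$ put
$$\langle F\rangle=\frac14\sum_{i:\,k_i=1}\Res_{s=x_i}\frac{P_i(s)F(s)}{\chi_0(s)},$$
where the residues are computed from the Taylor expansions of the $P_i$.

\begin{Lemma}\label{LH}
On each $E_a$ the operator $H$ is a polynomial in $L$, with the single eigenvalue $\eta_a=\langle(s-x_a)^{-1}\rangle$. On $E_\alpha$ it equals $-G(L)$.

If $k_i\ge2$, then $H=-G(L)+H_i$ on $E_i$, with $H_i$ nilpotent. The scalar curvature of the leaves of $E_i$ is $\rho_i/U_i$, where, up to nonzero constant factors,
$$\rho_i=\frac{\theta'(x_i)}{W(x_i)A^3}\ \ (k_i=2),\qquad \rho_i=\frac1{W(x_i)A^2}\ \ (k_i=3),\qquad \rho_i=0\ \ (k_i\ge4).$$
If $k_i=2$ and $\rho_i=0$, then $H_i=0$.
\end{Lemma}

\begin{proof}
Let $X\in E_a$ and $i\ne a$. By \eqref{hess}, the $E_a$-component of $\nabla_X\xi_i$ is $\frac12p_i(x_i-L)^{-1}X$. Since $H$ preserves $E_a$,
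$$H|_{E_a}=\sum_{i\ne a}\tfrac14p_i(x_i-L)^{-1}+H_a .$$
Here $H_\alpha=0$, and $H_i$ is the compression of $\frac{k_i}2\nabla\xi_i$ to $E_i$. If $k_i=1$, then $H_i=\frac14\partial p_i/\partial x_i$, and the formula for $\eta_i$ follows.

Let $k=k_i\ge2$ and $x=x_i$. By \eqref{hess}, $(L-x)H_i=\frac k2(1-\frac k2)\,\xi_i\otimes dx$. The right side is self-adjoint, so $H_i$ commutes with the Jordan block $L_i$. Hence $H_i=F(L_i)$ with
$$F(s)=\tfrac k2\bigl(1-\tfrac k2\bigr)\psi^{-1}(s-x)^{k-2}+\beta(s-x)^{k-1}$$
for some function $\beta$. In particular $H_i$ is nilpotent.

The tangential part of \eqref{basic} shows that $L_i$ satisfies \eqref{basic} on a leaf of $E_i$, with $H_i$ in the role of $H$. No nonzero skew-adjoint operator commutes with $L_i$. So \eqref{int} determines the curvature of the leaf: it is $-\frac{d}{d\epsilon}F(L_i+\epsilon X\wedge Y)|_{\epsilon=0}$, as in \cite{BKM}. This operator on bivectors has the single eigenvalue $-F'(x)$, so the scalar curvature of the leaf is $-k(k-1)F'(x)$. This is $0$ for $k\ge4$, it is $9/(2\psi)$ for $k=3$, and it is $-2\beta$ for $k=2$.

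Finally, let $k=2$, and put $\Theta=\Theta_i(x)$ and $z=\Theta A^2/2$. The metric of the leaf is
$$2\Theta A\,dy_1dx+\Theta'A^2dx^2=2\,dx\,dz-2\Theta A\theta'\,dx^2 .$$
Its scalar curvature is $\partial_z^2(-2\Theta A\theta')=2\theta'/(\Theta A^3)$. It remains to note that $\Theta=W(x)U_i$.
\end{proof}

For $k_i=1$, let a prime denote $\partial/\partial x_i$, and put $w_i=\sum_{b\ne i}k_b/(x_i-x_b)$,
$$T_{ii}=(p_iw_i)',\qquad T_{ia}=\frac{p_i'+p_iw_i}{x_i-x_a}-\frac{2p_i}{(x_i-x_a)^2}\quad(a\ne i).$$
For every $a$ put $r_a=-\frac14\sum_{i:\,k_i=1}T_{ia}$.

\begin{Lemma}\label{Lcurv}
There are functions $\rho_{\alpha l}$, $1\le l\le k_\alpha$, of the $\alpha$-th block of coordinates such that, with $\rho_\alpha=\sum_l\rho_{\alpha l}$,
\begin{equation}\label{scal}
R=\sum_\alpha\frac{\rho_\alpha}{U_\alpha}+\sum_{k_i\ge2}\frac{\rho_i}{U_i}-\frac14\sum_{k_i=1}\bigl(2p_i'w_i+3p_iw_i'+p_iw_i^2\bigr).
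\end{equation}
If all $k_i=1$, then
\begin{equation}\label{norm}
|\Ric|^2=\sum_ir_i^2+\sum_{\alpha,l}\Bigl(r_\alpha+\frac{\rho_{\alpha l}}{U_\alpha}\Bigr)^2 .
\end{equation}
\end{Lemma}

\begin{proof}
We compute $\Ric$ on $E_a$ by splitting the trace along the spaces $E_b$.

Let $b\ne a$. By \eqref{int}, the form $g(\cR(X,Y)Y',X')$, for $X,X'\in E_a$ and $Y,Y'\in E_b$, is given by the operator
$$-(H\otimes1-1\otimes H)(L\otimes1-1\otimes L)^{-1}\quad\text{on } E_a\otimes E_b .$$
Its trace over $E_b$ is $-k_b(H-\eta_b)(L-x_b)^{-1}$. This is a polynomial in $L$ with eigenvalue $-k_b\langle(s-x_a)^{-1}(s-x_b)^{-1}\rangle$.

Let $b=a$. By \eqref{split}, the second fundamental form of a leaf of $E_a$ is $-\frac12\sum_{i\ne a}k_i\,g((x_i-L)^{-1}\cdot,\cdot)\,\xi_i$. By the Gauss equation, the contribution of $E_a$ is the Ricci operator of the leaf plus a polynomial in $L$ with eigenvalue $-(k_a-1)\langle(s-x_a)^{-2}\rangle$.

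So $\Ric|_{E_a}$ is the Ricci operator of the leaf plus a polynomial in $L$ with eigenvalue
$$-\Bigl\langle\frac1{s-x_a}\Bigl(\frac{\chi'(s)}{\chi(s)}-\frac1{s-x_a}\Bigr)\Bigr\rangle=r_a .$$
Since $L_\alpha$ is $h_\alpha$-parallel, a leaf of $E_\alpha$ has the same connection as $h_\alpha$. Its Ricci operator is therefore $\Theta_\alpha(L_\alpha)^{-1}\Ric(h_\alpha)$. This operator commutes with $L_\alpha$, and its eigenvalues have the form $\rho_{\alpha l}/U_\alpha$. Finally, $\sum_ak_aT_{ia}=2p_i'w_i+3p_iw_i'+p_iw_i^2$.
\end{proof}

We will repeatedly use the following calculation. If $p\sim Cu^q$ and $w\sim k/u$ are leading terms of expansions in powers of $u$, at $0$ or at $\infty$, then the coefficient of the leading power $u^{q-2}$ in $2p'w+3pw'+pw^2$ is
\begin{equation}\label{lead}
Ck(2q+k-3).
\end{equation}

We say that a generic point with $m\ge1$ is
\begin{itemize}
\item of \emph{type} (J) if all $k_i\ge2$, and near the point $R=0$, $G=0$, $H$ is nilpotent, and $H$ vanishes on every $E_\alpha$ and on every $E_i$ with $k_i=2$;
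\item of \emph{type} (S) if all $k_i=1$, and all $P_i$ are restrictions of one polynomial $P$ of degree at most $m+1$ that vanishes at every $c_\alpha$.
\end{itemize}

\begin{Lemma}\label{LR}
Let $R$ be constant and $m\ge1$. Then the point is of type {\rm(J)}, or all $k_i=1$. If all $k_i=1$ and $m\ge2$, then all $P_i$ are restrictions of one polynomial $P$ of degree at most $m+1$, and $P(c_\alpha)=0$ whenever $k_\alpha\ne3$.
\end{Lemma}

\begin{proof}
Let $k_j\ge2$. In \eqref{scal} only $\rho_j$ depends on the coordinate $y_{k_j-1}$ of the $j$-th block. By Lemma \ref{LH} this forces $\rho_j=0$. So \eqref{scal} is a rational function of $x_j$.

If some other eigenvalue, say $x_1$, has $k_1=1$, this function has a pole of order $k_j+2$ at $x_j=x_1$. Indeed, \eqref{lead} with $k=k_j$ and $q=-k_j$ is nonzero. This is impossible. Hence all $k_i\ge2$ and $G=0$. Letting $x_j\to\infty$ in \eqref{scal} gives $R=0$, and by Lemma \ref{LH} the point is of type (J).

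Now let all $k_i=1$ and $m\ge2$. Fix all coordinates except $x=x_1$ and $y=x_2$. Then \eqref{scal} takes the form
$$\sum_{l=1}^3\frac{a_l(x)}{(x-y)^l}+\sum_{l=1}^3\frac{b_l(y)}{(y-x)^l}=F(x,y),$$
where $F$ is rational, with denominator a polynomial in $x$ times a polynomial in $y$. By \eqref{lead} with $k=1$ and $q=-1$, we may normalize so that $a_3=P_1/\varphi$ and $b_3=P_2/\varphi$, where $\varphi(s)=\prod_{j\ge3}(s-x_j)$. Substituting three values of $y$ and solving the resulting Vandermonde system shows that the $a_l$ are rational. The same holds for the $b_l$. The third order pole along $x=y$ must cancel, so $P_1=P_2$. Thus all $P_i$ equal one rational function $P$.

Regard \eqref{scal} as a function of $x_1$, with $x_2,\dots,x_m$ in general position. The terms with $i\ne1$ have poles only at $x_2,\dots,x_m$, and the terms $\rho_\alpha/U_\alpha$ have at most simple poles at the $c_\alpha$. All these terms tend to zero at infinity. We examine three kinds of points.

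A pole $e$ of $P$ different from all $c_\alpha$ would be a pole of $R$, since $w_1(e)\ne0$.

At infinity, \eqref{lead} with $k=n-1$ shows that $p_1=O(x_1^2)$. So $P=O(x_1^{m+1})$.

Suppose that $P$ has order $q\le0$ at $c=c_\alpha$. Put $u=x_1-c$ and $k=k_\alpha$. By \eqref{lead}, $2q+k=3$. With $\vartheta=\sum_{j\ge2}(c-x_j)^{-1}$ we have
$$p_1=Cu^q\bigl(1+(b-\vartheta)u+\dots\bigr),\qquad w_1=k/u+(b'+\vartheta)+\dots,$$
where $b,b'$ do not depend on the $x_j$. The coefficient of $u^{q-1}$ in $2p_1'w_1+3p_1w_1'+p_1w_1^2$ is
$$C\bigl(2k(b-\vartheta)+2(q+k)(b'+\vartheta)\bigr)=C(2q\vartheta+\const).$$
If $q<0$, this gives a pole of $R$ of order at least two. Hence $q=0$ and $k=3$.
\end{proof}

\begin{Lemma}\label{LRic}
If $R$ and $|\Ric|^2$ are constant, every generic point with $m\ge1$ is of type {\rm(J)} or {\rm(S)}.
\end{Lemma}

\begin{proof}
By Lemma \ref{LR} we may assume that all $k_i=1$. Fix all coordinates except $x=x_1$.

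Suppose that $p_1$, continued analytically, has an expansion $p_1\sim Cu^q$ at $c_\alpha$, where $u=x-c_\alpha$, $C\ne0$ and $q<1$ is rational. Put $k=k_\alpha$. The coefficients of $u^{q-2}$ in $T_{11}$ and $T_{1\alpha}$ are $Ck(q-1)$ and $C(q+k-2)$. All other entries of \eqref{norm} are of smaller order. Therefore
\begin{equation}\label{blow}
16\,|\Ric|^2\sim C^2\bigl(k^2(q-1)^2+k(q+k-2)^2\bigr)u^{2q-4},
\end{equation}
which is unbounded. So $q\ge1$. Together with Lemma \ref{LR}, this settles the case $m\ge2$.

Let $m=1$, and write $P=p_1$ and $w=w_1=W'/W$. It suffices to work on an interval where $w\ne0$. By \eqref{scal},
\begin{equation}\label{ode}
2P'w+3Pw'+Pw^2=b(x),
\end{equation}
where $b$ is rational, is bounded at infinity, and has poles only at the $c_\alpha$. The homogeneous equation has the solution $P_0=w^{-3/2}W^{-1/2}$.

Eliminating $P'$ from \eqref{norm} by means of \eqref{ode} gives a quadratic equation for $P$ with rational coefficients. Its leading coefficient is not identically zero. Indeed, at infinity it is asymptotic to $\frac1{16}\bigl(k^2(q-1)^2+k(q+k-2)^2\bigr)x^{-4}$, with $k=n-1$ and $q=(4-n)/2\ne1$. So $P$ is algebraic, and all its branches satisfy \eqref{ode} and $|\Ric|^2=\const$. By \eqref{blow} every branch has order at least $1$ at each $c_\alpha$. By \eqref{lead} every branch is $O(x^2)$ at infinity. Other singularities can occur only at zeros of $w$.

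Let $z$ be a zero of $w$ of order $j$, and suppose that a branch has order $q<0$ at $z$. The leading term of the left side of \eqref{ode} is proportional to $(2q+3j)(x-z)^{q+j-1}$. So $q=-3j/2$ or $q\ge1-j$.

We claim that $q>1-j$. Otherwise $q=-3j/2$, or $q=1-j$ with $j\ge2$. Put $Y=P'+Pw$. Then
$$\sum_\alpha k_\alpha T_{1\alpha}^2=-Y^2w'-2YPw''-\tfrac23P^2w''' .$$
The coefficient of $(x-z)^{2q+j-3}$ in this expression is a nonzero multiple of
$$q^2+2q(j-1)+\tfrac23(j-1)(j-2).$$
This equals $-(j^2-12j-16)/12$ for $q=-3j/2$, and $-(j^2-1)/3$ for $q=1-j$. In both cases it is nonzero, and $2q+j-3<0$. The remaining terms of \eqref{norm} have order at least $\min(q-1,\,2q+2j-2)>2q+j-3$. So $|\Ric|^2$ is unbounded, which proves the claim.

Two different branches of $P$ would differ by a nonzero multiple of $P_0$. If $w$ has a zero, then $P_0$ has order $-3j/2$ there, contrary to the claim. If $w$ has no zero, there is only one $c_\alpha$, and $P_0$ has order $(4-n)/2<1$ there, contrary to \eqref{blow}. So $P$ is rational.

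The function $Pw$ has no finite poles and is $O(x)$, so it is a polynomial of degree at most one. By the claim, it would vanish to order at least two at a pole of $P$. Hence $P$ has no poles. It is thus a polynomial of degree at most two that vanishes at all $c_\alpha$.
\end{proof}

\begin{Rem}\label{jrem}
Let $L$ be a single Jordan block of size $n\ge4$ with nonconstant eigenvalue; such pairs exist locally \cite{BM2}. Then $R=0$ by Lemma \ref{LH}. Since $\Ric$ commutes with $L$, it is nilpotent, so $|\Ric|^2=0$. But $H$ is not a linear combination of $L$ and the identity. So $g$ is not Einstein, by \cite[Corollary 1]{KM1}.
\end{Rem}

By Lemma \ref{LRic}, Theorem \ref{main} is a consequence of the following statement.

\begin{Prop}\label{glob}
Let $g,\bar g$ be geodesically equivalent. Assume that both are complete or $M$ is closed, that $R$ is constant, and that every generic point with $m\ge1$ is of type {\rm(J)} or {\rm(S)}. Then the conclusion of Theorem \ref{main} holds.
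\end{Prop}

Define on all of $M$
$$K=-\frac R{n(n-1)},\quad \mu=\frac{\tr H-2K\lambda}n,\quad Z=H-KL-\mu,\quad Q(s)=\chi(s)\bigl(G(s)+Ks+\mu\bigr).$$
Note that $Q$ is a polynomial in $s$ with smooth coefficients.

\begin{Lemma}\label{LQ}
Let $R$ be constant, and let every generic point with $m\ge1$ be of type {\rm(J)} or {\rm(S)}. Then the coefficients of $Q$ are constant on $M$; in particular, so is $\mu-2K\lambda$. If there is a point of type {\rm(J)}, then $Q=0$. Near a point of type {\rm(S)}, $Q=WP/4\ne0$ and
\begin{equation}\label{Z}
Z|_V=0,\qquad Z|_{V^\perp}=-\tfrac14P(L)\chi_0(L)^{-1}.
\end{equation}
In particular $Z$ is nilpotent there.
\end{Lemma}

\begin{proof}
Near a generic point with $m=0$ we have $\Lambda=0$, and $Q$ is constant. Near a point of type (J), $G$, $K$ and $\mu$ vanish, so $Q=0$.

Near a point of type (S), let $K_1s+\mu_1$ be the polynomial part of $P/(4\chi_0)$. Then $G=P/(4\chi_0)-K_1s-\mu_1$. By Lemma \ref{LH} and the residue theorem, $H-K_1L-\mu_1$ is given by the right sides of \eqref{Z}. It is nilpotent, because $P(c_\alpha)=0$. Letting $x_1\to\infty$ in \eqref{scal} and using \eqref{lead} gives $R=-n(n-1)K_1$. So $K_1=K$, and taking the trace gives $\mu_1=\mu$. Hence $Q=WP/4$.

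Thus $dQ=0$ on a dense set, and so everywhere. The coefficient of $s^n$ in $Q$ is $\mu-2K\lambda$.
\end{proof}

\begin{Lemma}[cf.\ {\cite[\S2.4]{KM1}}]\label{repar}
Let $g$ and $\bar g$ be complete. If $f=\det L$ satisfies $\dddot f=a\dot f$ along a whole geodesic of $g$, with a constant $a\ge0$, then $f$ is constant along it.
\end{Lemma}

\begin{proof}
A nonconstant solution without zeros grows quadratically or exponentially at one end of $\RR$ at least. By \eqref{tau}, $\tau$ then has a finite limit $\tau_1$ at that end. But the geodesic of $\bar g$ extends beyond $\tau_1$, so $t=\const\int|\det L|\,d\tau$ stays bounded as $\tau\to\tau_1$. This is a contradiction.
\end{proof}

In the rest of Section 2 we assume the hypotheses of Proposition \ref{glob}, and that $\Lambda\not\equiv0$. From now on $m\ge1$ denotes the \emph{maximum} of $\dim V$ over $M$, and $M_m$ is the open set on which it is attained.

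\subsection{The case $Q=0$ is impossible}\label{secJ}

If $Q=0$, all generic points of $M_m$ are of type (J), and $G\equiv0$ on $M$.

\begin{Lemma}\label{prop}
Let $S\subset M_m$ be a connected set on which $\sigma$ is constant. If one point of $S$ is regular, then all are.
\end{Lemma}

\begin{proof}
For fixed $W$ and $k_i$, the polynomials $W\prod_{i=1}^m(s-z_i)^{k_i}$, with the $z_i$ distinct and not roots of $W$, form locally an $m$-dimensional submanifold of $\RR^n$. A point of $M_m$ is regular if and only if $\sigma$ maps a neighborhood of it into such a submanifold. By the constant rank theorem, every point of $M_m$ has a neighborhood $O$ on which $\sigma$ is a submersion onto an $m$-dimensional submanifold. So two points of $O$ with the same image are both regular or both not regular.
\end{proof}

\noindent{\bf $M$ is closed.} Choose a linear map $\pi:\RR^n\to\RR^m$ such that $\pi\circ\sigma$ is a submersion at some generic point of $M_m$. By Sard's theorem, $\pi\circ\sigma$ takes a regular value at a nearby generic point. Let $S$ be the connected component of the fibre through this point. It is compact and lies in $M_m$. Along it $\ker d\sigma=\ker d(\pi\circ\sigma)$, so $\sigma$ is constant on $S$.

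By Lemma \ref{prop} all points of $S$ are regular. So the function $\psi$ of \eqref{psi}, for the eigenvalue $x_1$, is defined on $S$, and it is not identically zero. Near a maximum point of $|\psi|$ on $S$ the block $L_1$ is a single Jordan block, so the second formula of \eqref{psi} applies. When only $y_{k-1}$ varies, we stay in $S$, the factor $\Theta_1(x_1)$ is constant, and $A$ is a nonconstant affine function. So $|\psi|$ has no local maximum, a contradiction.

\medskip\noindent{\bf Both metrics are complete.} We first show that all $k_i$ equal $2$ at generic points of $M_m$.

At such a point write $x,\xi,k$ for $x_i,\xi_i,k_i$, and choose $\zeta\in E_i$ with $(L-x)\zeta=\xi$. By \eqref{hess},
$$\nabla_X\xi\equiv(1-\tfrac k2)\,dx(X)\,\zeta\pmod V .$$
Since $\nabla\xi$ is self-adjoint, for $v\in V^\perp$ we get
\begin{equation}\label{kap}
\nabla_v\xi=\kappa(v)\,\xi,\qquad \kappa(v)=(1-\tfrac k2)\,g(\zeta,v).
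\end{equation}
Thus $V^\perp=\ker d\sigma$ is totally geodesic, and $\kappa=0$ if $k=2$.

Let $k\ge3$, so that $g(\Lambda,\zeta)=\frac k2g(\xi,\zeta)=0$. Along a geodesic $\gamma$ tangent to $V^\perp$ put $\omega=g(\zeta,\dot\gamma)$. Differentiating $(L-x)\zeta=\xi$ gives $(L-x)\dot\zeta=\kappa\xi-\omega\Lambda$. Hence $\dot\zeta\equiv(1-k)\omega\zeta\pmod V$, so $\dot\omega=(1-k)\omega^2$. In terms of $\kappa=\kappa(\dot\gamma)$,
\begin{equation}\label{ricc}
\dot\xi=\kappa\xi,\qquad \dot\kappa=\frac{2(k-1)}{k-2}\,\kappa^2 .
\end{equation}
These are tensor identities for $\xi$ and its first two covariant derivatives. By continuity they hold at all regular points of $M_m$. So do the total geodesy of $V^\perp$ and the equality $\kappa=0$ for $k=2$.

Suppose that $k=k_i\ge3$ at a generic point of $M_m$. Choose a real vector $v$ in $E_i$ (in $E_i\oplus\bar E_i$ if $x_i$ is not real) with $g(\xi,v)=0$ and $g(\zeta,v)=1$. Let $\gamma$ be the geodesic with $\dot\gamma(0)=v$. As long as $\gamma$ stays in the regular part of $M_m$, the map $\sigma$ is constant along it. By \eqref{kap} and \eqref{ricc}, in a parallel frame,
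$$\xi(t)=\bigl(1+(k-1)t\bigr)^{-\frac{k-2}{2k-2}}\,\xi(0).$$
The same holds for $\bar\xi$, and the other $\xi_j$ are constant.

Put $t_*=-1/(k-1)$. If $\gamma$ first left the regular part of $M_m$ at a time $t_1\in(t_*,0)$, all $\xi_j$ would have nonzero limits at $t_1$. These limits are eigenvectors of $L$ with distinct eigenvalues, and $\Lambda=\frac12\sum k_j\xi_j$. So $\gamma(t_1)\in M_m$, and this point is regular by Lemma \ref{prop}. Hence the formula holds on $(t_*,0]$. Then $\Lambda$ is unbounded in a parallel frame as $t\to t_*$, which contradicts the completeness of $g$.

So all $k_i=2$, and by the definition of type (J) we have $H=0$ on $M_m$. Since $g(L^j\Lambda,\Lambda)=0$ for all $j$, equation \eqref{basic} shows that $\nabla_X(L^j\Lambda)$ is a linear combination of $\Lambda,\dots,L^{j-1}\Lambda$ there. Thus $\Lambda\wedge L\Lambda\wedge\dots\wedge L^{m-1}\Lambda$ is parallel on $M_m$, which is the set where it does not vanish. It follows that $M_m=M$ and that $\Lambda$ is parallel.

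In a parallel frame along any geodesic we now have $L(t)=L(0)+t\,\dot\gamma\odot\Lambda$. So $\det L$ is a polynomial of degree at most two in $t$, and it is constant by Lemma \ref{repar}. By \eqref{dchi}, $\Lambda\equiv0$, a contradiction.

\subsection{The case $Q\ne0$}\label{secS}

Now every generic point at which $\Lambda\ne0$ is of type (S). Put
$$D=\det\bigl(g(L^i\Lambda,L^j\Lambda)\bigr)_{0\le i,j<m},\qquad \Omega=\{D\ne0\}.$$
The functions $g(L^j\Lambda,\Lambda)$ are the coefficients of $G=Q/\chi-Ks-\mu$ at $s=\infty$. So $D$ is a polynomial in $\sigma$ with constant coefficients.

At a generic point of $M_m$, the Vandermonde formula gives $D=\pm4^{-m}\prod_iP(x_i)\ne0$. Thus $\Omega$ contains all these points. On $\Omega$ the space $V$ is nondegenerate, $L$-invariant and of dimension $m$. Define $\chi_0$ and $W$ on $\Omega$ as the characteristic polynomials of $L$ on $V$ and on $V^\perp$. Since generic points are dense, the following holds on each connected component $\Omega_0$ of $\Omega$:
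\begin{itemize}
\item $W$ and $P=4Q/W$ have constant coefficients, and each root of $W$ is a root of $P$;
\item $D$ is a constant multiple of the resultant of $\chi_0$ and $P$, so $\chi_0$ is coprime to $P$ and to $W$;
\item \eqref{Z} holds;
\item $\chi_0$ is a submersion from $\Omega_0$ to the affine space $\mathcal A$ of real monic polynomials of degree $m$.
\end{itemize}

\begin{Lemma}\label{cont}
Let $\gamma$ be a geodesic such that $\gamma(0)\in\Omega$ is generic, $v=\dot\gamma(0)\in V$, and $dx_i(v)\ne0$ for all $i$. Put $\varepsilon=g(v,v)$ and $f(s,t)=\chi(s)|_{\gamma(t)}$. Then $\dddot f=4K\varepsilon\dot f$ on the whole domain of $\gamma$.
\end{Lemma}

\begin{proof}
Write $v$ for $\dot\gamma$ and put $b=g(N_s\Lambda,v)$. We have $\dot f=-2fb$ and $\dot N_s=N_s(v\odot\Lambda)N_s$. Hence the polynomial $I(s)=f\,g(N_sv,v)$ does not depend on $t$; these are the integrals of \cite{MT}. Also
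$$\dot b=b^2+G\,g(N_sv,v)+g(N_sHv,v)=b^2+IQ/f^2-K\varepsilon+g(N_sZv,v).$$
Substituting $b=-\dot f/(2f)$ gives
\begin{equation}\label{star}
\dot f^2-2f\ddot f+4K\varepsilon f^2=4IQ+4f^2g(N_sZv,v).
\end{equation}

Suppose that on some interval $\gamma$ lies in a component of $\Omega$ whose polynomial $W$ divides $I$. Then $g(N_sv,v)=I/\chi$ has no poles at the roots of $W$. So the $V^\perp$-component $v^\perp$ of $v$ satisfies $g(N_sv^\perp,v^\perp)\equiv0$, that is, $g(L^jv^\perp,v^\perp)=0$ for all $j$. By \eqref{Z}, the last term of \eqref{star} vanishes. Differentiating \eqref{star} then gives $\dddot f=4K\varepsilon\dot f$ on this interval.

Let $W$ be the polynomial at $\gamma(0)$. It divides $I$, since $\dot\gamma(0)\in V$. So the equation holds near $t=0$. Suppose that it holds on $[0,t_0]$. On this interval $f$ and $D$ are restrictions of analytic functions of $t$, and $D\not\equiv0$. So $D\circ\gamma$ is not flat at $t_0$, and $\gamma(t)\in\Omega$ for $t$ in some interval $(t_0,t_0+\delta)$. Let $W_1$ be the polynomial of that component of $\Omega$.

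The remainder of $f(\cdot,t)$ modulo $W_1$ vanishes on $(t_0,t_0+\delta)$. It is therefore flat at $t_0$, and by analyticity it vanishes on $[0,t_0]$. So $W_1$ divides $W\prod(s-x_i(t))$ for all small $t\ge0$. Since $\dot x_i(0)\ne0$, it follows that $W_1$ divides $W$, and hence $I$. So the equation continues to hold beyond $t_0$. Negative $t$ are treated in the same way.
\end{proof}

\noindent{\bf Step 1.} \emph{We have $K\ne0$. On every component $\Omega_0$, the polynomial $P$ has $m+1$ simple real roots $e_0<\dots<e_m$, and all the functions
$$u_j=4K\chi_0(e_j)/P'(e_j)$$
are positive. The form $-Kg$ is positive definite on $V$.}

First suppose that $P$ has $m+1$ simple real roots. Its leading coefficient is $4K$, and Lagrange interpolation gives
\begin{equation}\label{lag}
\frac{4K\chi_0(s)}{P(s)}=\sum_{j=0}^m\frac{u_j}{s-e_j},\qquad \sum_ju_j=1 .
\end{equation}
So the $u_j$ are barycentric coordinates on $\mathcal A$. They are all positive if and only if the $x_i$ are real and strictly interlace the $e_j$. In that case each $p_i=P(x_i)/U_i$ has the sign of $-K$.

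Conversely, suppose that $-Kg$ is positive definite on $V$ at a generic point of $\Omega_0$. Then the $x_i$ are real. The signs of $P(x_i)=p_iU_i$ and of $P$ at $\pm\infty$ alternate, so $P$ has $m+1$ simple real roots interlacing the $x_i$. The $u_j$ do not vanish on $\Omega_0$, so they are positive on all of it.

Let both metrics be complete. Suppose that $K=0$, or that $-Kg$ is not positive definite on $V$ at a generic point of $\Omega$. Then the set of $v\in V$ with $Kg(v,v)\ge0$ has interior points. Choose $v$ in it with $dx_i(v)\ne0$ for all $i$ and $d(\det L)(v)\ne0$. Lemma \ref{cont}, at $s=0$, contradicts Lemma \ref{repar}.

Let $M$ be closed, and let $\mathcal A^*\subset\mathcal A$ consist of the polynomials coprime to $P$. The set $\chi_0(\Omega_0)$ is open and bounded. It is also closed in $\mathcal A^*$: by compactness, a limit point in $\mathcal A^*$ comes from a point of $\overline{\Omega_0}$ at which $D\ne0$. So it is a bounded connected component of $\mathcal A^*$. Now $\mathcal A^*$ is obtained from $\mathcal A\cong\RR^m$ by removing one hyperplane for each real root of $P$, and some subspaces of codimension two. A bounded component requires at least $m+1$ hyperplanes. Hence $P$ has $m+1$ simple real roots and $K\ne0$. The only bounded component is then the simplex on which all $u_j$ are positive. This completes Step 1.

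\medskip\noindent{\bf Step 2.} \emph{Let $c=c_\alpha=e_j$ be a root of $W$ on $\Omega_0$. There is a point $q\in\overline{\Omega_0}$ at which the limit of $\chi_0$ has $c$ as a simple root, while its other roots are simple and are not roots of $P$.}

By \eqref{lag}, it suffices to find $q$ with $u_j=0$, with $u_l>0$ for $l\ne j$, and with $\sum_{l\ne j}u_l/(c-e_l)\ne0$. If $M$ is closed, such a point exists by compactness, since $\chi_0(\Omega_0)$ is the whole open simplex.

Let $g$ be complete. From \eqref{dchi} and $G=P/(4\chi_0)-Ks-\mu$ we get
$$g(\grad u_j,\grad u_l)=4Ku_j(u_l-\delta_{jl}).$$
Thus $g(\grad u_j,\grad u_j)$ is a function of $u_j$, so the gradient lines of $u_j$, parametrized by arc length, are geodesics. Along them the ratios $u_l/(1-u_j)$, $l\ne j$, are constant, and $u_j=\sin^2(\sqrt{|K|}\,t)$ for a suitable origin of $t$. Start at a point of $\Omega_0$ where $\sum_{l\ne j}u_l/(c-e_l)\ne0$, and move in the direction of decreasing $u_j$. The geodesic stays in $\Omega_0$ until $u_j$ vanishes, which happens in finite time. This gives $q$.

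\medskip\noindent{\bf Step 3.} \emph{The form $-Kg$ is positive definite.}

Let $c$ and $q$ be as in Step 2, and put $k=k_\alpha$. Near $q$, let $E$ be the sum of the generalized eigenspaces of the $k+1$ eigenvalues close to $c$. Put $x=\tr(L|_E)-kc$. This function is smooth near $q$, and $x(q)=c$.

At points of $\Omega_0$ near $q$, the function $x$ is one of the nonconstant eigenvalues. There $E=\RR\xi\oplus E_\alpha$, where $\xi=\grad x$, and $p=g(\xi,\xi)=P(x)/U$, where $U$ has a nonzero limit $U(q)$. Let $B$ be the compression of $\nabla\xi$ to $E$. By \eqref{hess}, its eigenvalues at these points are $\frac12\partial p/\partial x$ and $p/(2(x-c))$. Both tend to $b=P'(c)/(2U(q))\ne0$. So $b$ is the only eigenvalue of $B$ at $q$.

In particular the Hessian of $x$ is nonzero near $q$, so $dx\ne0$ on a dense subset of a neighborhood of $q$. The other $m-1$ roots of $\chi_0$ at $q$ are simple eigenvalues of $L$, and their gradients are nonzero because $P$ does not vanish at them. Hence every generic point near $q$ has at least $m$, and so exactly $m$, nonconstant eigenvalues. Such a point lies in $\Omega$. Its constant eigenvalues are roots of $Q$ close to roots of $W$, so it has the same $W$ and $P$ as $\Omega_0$.

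By Step 1, $u_j>0$ at all these points. Thus $x-c$ does not change sign near $q$, and $q$ is a local extremum of $x$. The form $g(B\cdot,\cdot)$ on $E_q$ is therefore semidefinite. It is nondegenerate, so it is definite. The operator $B$ is self-adjoint for this form, hence diagonalizable, and $B=b\cdot\mathrm{Id}$. So $g$ is definite on $E$ near $q$.

At points of $\Omega_0$ near $q$, the space $E$ contains $\xi\in V$, so $-Kg$ is positive definite on $E_\alpha$. Since $\Omega_0$ is connected and $E_\alpha$ is nondegenerate, this holds on all of $\Omega_0$. It holds for every $\alpha$, and also for $V$. Step 3 follows.

\medskip\noindent{\bf End of the proof.} Replacing $g$ by $-g$ if necessary, we may assume that $g$ is Riemannian and $K<0$. It is complete in both cases. At points of type (S) the operator $Z$ is self-adjoint and nilpotent, so $H=KL+\mu$. Differentiating, and using \eqref{basic} and $d\mu=2K\,d\lambda$, we get
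\begin{equation}\label{tanno}
\lambda_{,ijk}=K\bigl(2\lambda_{,k}g_{ij}+\lambda_{,j}g_{ik}+\lambda_{,i}g_{jk}\bigr).
\end{equation}
Near the remaining generic points $\lambda$ is constant, so \eqref{tanno} holds on all of $M$.

By the theorem of Gallot and Tanno \cite{Ga,Ta}, a complete Riemannian metric that admits a nonconstant solution of \eqref{tanno} with $K<0$ has constant curvature $-K$. In particular $g$ is Einstein. If $M$ is closed, then $\bar g$ is complete by \eqref{tau}. The assertion about $\bar g$ now follows from \cite[Theorem 1]{KM1}. This proves Proposition \ref{glob} and Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{sharp}}

\subsection{Warped products over a line}

Let $h$ be a complete metric of constant curvature $1$, of any signature, in dimension $n-1$. Let $f(t)$ be a positive periodic function. Put
$$g=dt^2+f^2h,\qquad \bar g=\frac{dt^2}{(1+f^2)^2}+\frac{f^2h}{1+f^2}.$$
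Then $L=\mathrm{Id}+X\otimes g(X,\cdot)$ with $X=f\partial_t$. Since $\nabla X=f'\,\mathrm{Id}$, equation \eqref{basic} holds. If $f$ is not constant, the metrics are not affine equivalent.

Both metrics are complete. Indeed, $f^4h(\dot\gamma,\dot\gamma)$ is constant along a geodesic of $g$, so $\dot t$ is bounded. The projection to the fibre is a geodesic of $h$, traversed at a bounded rate. So $g$ is complete, and so is $\bar g$ by \eqref{tau}.

With $a=-f''/f$ and $b=(1-f'^2)/f^2$ we have
$$\frac R{n-1}=2a+(n-2)b,\qquad \frac{|\Ric|^2}{n-1}=(n-1)a^2+\bigl(a+(n-2)b\bigr)^2 .$$
Set either expression equal to its value at $(a,b)=(0,1)$. Near this point the equation can be solved as $a=F(b)$, with $F(1)=0$ and $F'(1)<0$. The resulting equation
$$f''=-f\,F\bigl((1-f'^2)/f^2\bigr)$$
is invariant under $t\mapsto-t$. Its linearization at $f=1$ is the harmonic oscillator $y''=2F'(1)y$. A solution that starts near $1$ with $f'=0$ therefore returns to $f'=0$, and by reflection it is periodic.

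The manifold is not compact, so the conclusion of Theorem \ref{main} fails. Changing the sign of $g$ if necessary, we obtain every signature. This proves (a). If $h$ is the round sphere, the pair descends to $S^1\times S^{n-1}$, which is not a quotient of a sphere. For $R=\const$ these metrics $g$ are well known, see \cite{De}. They realize the first possibility in (b).

\subsection{Constant scalar curvature}

Suppose that the open set described in (b) does not exist. By Lemma \ref{LR}, every generic point with a nonconstant eigenvalue is then of type (J) or (S), and Proposition \ref{glob} gives the conclusion of Theorem \ref{main}. This proves the first assertion of (b).

It remains to realize the second possibility. Let $m\ge2$ and $0<c<e_0<\dots<e_m$. On the unit sphere $(S^m,g_0)\subset\RR^{m+1}$, let $L_0$ be the compression of $\mathrm{diag}(e_0,\dots,e_m)$ to the tangent spaces. It satisfies \eqref{basic}, and its $m$ eigenvalues are the elliptic coordinates. Put
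$$u=\det(L_0-c)=\sum_jb_jy_j^2,\qquad b_j=\prod_{l\ne j}(e_l-c)>0 .$$
On $S^m\times S^3$ take $g=g_0+u\,h$, where $h$ is round with scalar curvature $6\sum b_j$, and take $L=L_0\oplus c\,\mathrm{Id}$.

For this warped product, \eqref{basic} reduces to the same equation for $L_0$ together with $(L_0-c)\grad\log u=2\Lambda$. The latter holds by \eqref{dchi}. Since $L$ is positive definite, it defines a Riemannian metric that is geodesically but not affine equivalent to $g$. Finally, $\Delta u=2\sum b_j-2(m+1)u$ on $S^m$, so
$$R=m(m-1)+\frac{6\sum b_j-3\Delta u}{u}=m(m-1)+6(m+1)$$
is constant. \qed

\section{Proof of Theorem \ref{loc}}

Since $g$ is Riemannian, $L$ is diagonalizable. By Lemmas \ref{LRic} and \ref{LQ}, every generic point with $\Lambda\ne0$ is of type (S) and satisfies $H=KL+\mu$. As before, \eqref{tanno} holds on all of $M$. Along each geodesic it gives a linear equation with constant coefficients for $\lambda$. So the nonconstant function $\lambda$ is not constant on any open set, and points of type (S) are dense.

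Near such a point consider the tensor $\mathcal Y(X,Y)=\cR(X,Y)+K\,X\wedge Y$. By \eqref{int}, its values commute with $L$. By the curvature symmetries, $\mathcal Y$ is therefore the direct sum of its restrictions to the spaces $E_\alpha$. By the Gauss equation, the sectional curvature of a plane in $E_\alpha$ is its curvature in the leaf plus
$$G'(c_\alpha)=-K+\frac{P'(c_\alpha)}{4U_\alpha}.$$
The metric of the leaf is a constant multiple of $U_\alpha h_\alpha$. Consequently, both functions
$$|\Ric|^2-\frac{R^2}n\qquad\text{and}\qquad |\mathcal Y|^2=R_{ijkl}R^{ijkl}-\frac{2R^2}{n(n-1)}$$
have the form $\sum_\alpha\tau_\alpha/U_\alpha^2$, with $\tau_\alpha$ independent of $x_1,\dots,x_m$. Such an expression is rational in $x_1$ and tends to zero at infinity. If it is constant, it vanishes.

Hence $g$ is Einstein, and $\mathcal Y=0$ if $R_{ijkl}R^{ijkl}$ is constant. For $n\le4$, an Einstein metric that admits a geodesically but not affine equivalent metric has constant curvature, by \cite[Theorem 2]{KM1}. \qed

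\begin{thebibliography}{99}\small
\bibitem{BSV} N. Bokan, T. \v Sukilovi\'c, S. Vukmirovi\'c, \emph{Geodesically equivalent metrics on homogenous spaces}, arXiv:1805.08240.
\bibitem{BKM} A. V. Bolsinov, V. Kiosak, V. S. Matveev, \emph{A Fubini theorem for pseudo-Riemannian geodesically equivalent metrics}, J. London Math. Soc. 80 (2009); arXiv:0806.2632.
\bibitem{BM1} A. V. Bolsinov, V. S. Matveev, \emph{Splitting and gluing constructions for geodesically equivalent pseudo-Riemannian metrics}, Trans. Amer. Math. Soc. 363 (2011); arXiv:0904.0535.
\bibitem{BM2} A. V. Bolsinov, V. S. Matveev, \emph{Local normal forms for geodesically equivalent pseudo-Riemannian metrics}, Trans. Amer. Math. Soc. 367 (2015); arXiv:1301.2492.
\bibitem{BMR} A. V. Bolsinov, V. S. Matveev, S. Rosemann, \emph{Local normal forms for c-projectively equivalent metrics and proof of the Yano--Obata conjecture in arbitrary signature. Proof of the projective Lichnerowicz conjecture for Lorentzian metrics}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).
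\bibitem{De} A. Derdzi\'nski, \emph{Classification of certain compact Riemannian manifolds with harmonic curvature and non-parallel Ricci tensor}, Math. Z. 172 (1980), 273--280.
\bibitem{Ga} S. Gallot, \emph{\'Equations diff\'erentielles caract\'eristiques de la sph\`ere}, Ann. Sci. \'Ec. Norm. Sup\'er. 12 (1979), 235--267.
\bibitem{GM} A. R. Gover, V. S. Matveev, \emph{Projectively related metrics, Weyl nullity, and metric projectively invariant equations}, Proc. London Math. Soc. 114 (2017); arXiv:1507.02375.
\bibitem{Hi} H. Hiramatu, \emph{Riemannian manifolds admitting a projective vector field}, Kodai Math. J. 3 (1980), 397--406.
\bibitem{KM1} V. Kiosak, V. S. Matveev, \emph{Complete Einstein metrics are geodesically rigid}, Comm. Math. Phys. 289 (2009), 383--400; arXiv:0806.3169.
\bibitem{KM2} V. Kiosak, V. S. Matveev, \emph{Proof of the projective Lichnerowicz conjecture for pseudo-Riemannian metrics with degree of mobility greater than two}, Comm. Math. Phys. 297 (2010), 401--426.
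\bibitem{LC} T. Levi-Civita, \emph{Sulle trasformazioni delle equazioni dinamiche}, Ann. di Mat. (2) 24 (1896), 255--300.
\bibitem{MM} V. S. Matveev, P. Mounoud, \emph{Gallot--Tanno theorem for closed incomplete pseudo-Riemannian manifolds and applications}, Ann. Global Anal. Geom. 38 (2010); arXiv:0909.5344.
\bibitem{MT} V. S. Matveev, P. J. Topalov, \emph{Trajectory equivalence and corresponding integrals}, Regul. Chaotic Dyn. 3 (1998), 30--45.
\bibitem{Mi} J. Mike\v s, \emph{Geodesic mappings of affine-connected and Riemannian spaces}, J. Math. Sci. 78 (1996), 311--333.
\bibitem{Si} N. S. Sinjukov, \emph{Geodesic mappings of Riemannian spaces onto symmetric spaces}, Dokl. Akad. Nauk SSSR 98 (1954), 21--23.
\bibitem{So} A. S. Solodovnikov, \emph{Projective transformations of Riemannian spaces}, Uspekhi Mat. Nauk 11 (1956), 45--116.
\bibitem{Ta} S. Tanno, \emph{Some differential equations on Riemannian manifolds}, J. Math. Soc. Japan 30 (1978), 509--531.
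\end{thebibliography}
\end{document}
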